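\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,text={6.1in,8.6in},centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}

\DeclareMathOperator{\IFS}{IFS}
\DeclareMathOperator{\Diff}{Diff}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title[A smooth closing lemma for IFSs]
{A smooth closing lemma for minimal sets of iterated function systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the $C^r$ closing lemma, for every $1\le r\le\infty$, on the minimal
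sets of iterated function systems (IFSs) generated by at least two
diffeomorphisms of a closed manifold. Nothing is assumed about dimension or
hyperbolicity, and the perturbation can be taken volume-preserving or symplectic
when the generators are. It follows that an open and dense set of IFSs has a
periodic point and that, generically, every minimal set lies in the closure of
the periodic points.
\end{abstract}

\maketitle

\section{Introduction}
\label{s:1}

The problem of creating periodic orbits by small perturbations goes back to
Poincar\'e and is central to the generic theory of dynamical systems. We consider
it for several maps acting together. Let $F=(f_1,\dots,f_k)$ be a tuple of
diffeomorphisms of a closed manifold $M$. The \emph{iterated function system}
$\IFS(F)$ is the semigroup formed by the maps
$$
f_w=f_{w_n}\circ\dots\circ f_{w_1},\qquad
w=w_1\dots w_n\in\{1,\dots,k\}^n,\quad n\ge1 .
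$$
A nonempty compact set $K$ is \emph{minimal} if $f_a(K)\subset K$ for all $a$ and
the orbit of each point of $K$ is dense in $K$. Every IFS has a minimal set, and
the IFS is called minimal when $M$ itself is one. A point $p$ is \emph{periodic}
if $f_w(p)=p$ for some $w$. It is \emph{nondegenerate} if $w$ can be chosen so
that $1$ is not an eigenvalue of $Df_w(p)$, and \emph{hyperbolic} if $w$ can be
chosen so that no eigenvalue has modulus one.

Throughout, $1\le r\le\infty$ and $\cD^r$ is one of the following groups, with
the $C^r$-topology: the whole of $\Diff^r(M)$, the subgroup preserving a smooth
volume form (when $\dim M\ge2$), or the subgroup preserving a smooth symplectic
form. The \emph{closing problem} asks whether a recurrent point can be made
periodic by an arbitrarily small perturbation of the generators in $\cD^r$.

For one generator and $r=1$ the answer is positive, by the theorems of
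Pugh~\cite{P1} and Pugh and Robinson~\cite{PR}. For one generator and $r\ge2$
this is the tenth problem in Smale's list~\cite{S}; see~\cite{AZ} for its
history. The positive results in high regularity rest on additional structure.
Asaoka and Irie~\cite{AI} treat Hamiltonian diffeomorphisms of surfaces, Xia and
Zhang~\cite{XZ} a class of partially hyperbolic symplectic maps, and Gan and
Shi~\cite{GS} partially hyperbolic maps with one-dimensional center. In the other
direction, Gutierrez~\cite{G} showed that local perturbations do not always close
recurrent orbits in the $C^2$-topology, and Herman~\cite{H} found Hamiltonian
flows for which smooth closing is impossible.

For several generators, the closest results concern low dimensions. On the
circle, periodic points and minimal sets are described in~\cite{BR} for IFSs
close to rotations, and generic IFSs are classified in~\cite{KKO}. On surfaces,
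$C^r$-generic area-preserving pairs are transitive~\cite{KN}. For $r\ge2$ and a
general manifold of dimension at least two, it was not known, as far as we are
aware, even whether the IFSs that have a periodic point are dense. Our first
result solves the closing problem on minimal sets as soon as there are two
generators.

\begin{mainthm}
\label{thmA}
Let $k\ge2$ and $F\in(\cD^r)^k$, and let $x$ belong to a minimal set of
$\IFS(F)$. Then every neighborhood of $F$ in $(\cD^r)^k$ contains a tuple $G$
such that $x$ is periodic for $\IFS(G)$.
\end{mainthm}

The usual obstacle is that a $C^r$-small perturbation which moves a point by
$\delta$ needs a ball of radius larger than $\delta^{1/r}$, and the orbit to be
closed may cross this ball many times. With two generators, an orbit can cross
the ball using a map that is not perturbed there. This changes the rest of the
orbit, and the return may be lost. We show that if closing fails for this reason,
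then the system in which one letter is forbidden on the ball has a much smaller
invariant set. Repeating the argument over many scales exhausts a nonempty set.
The proof uses only covering numbers and local perturbations; it involves no
invariant measures or Lyapunov exponents.

Our second result is the corresponding version of Pugh's general density
theorem~\cite{P2}.

\begin{mainthm}
\label{thmB}
Let $k\ge2$. Then the following hold in $(\cD^r)^k$.
\begin{itemize}
\item \emph{Existence of periodic points:} the tuples whose IFS has a
nondegenerate periodic point form an open and dense set.
\item \emph{Density of periodic points:} for every $F$ in a residual set, each
minimal set of $\IFS(F)$ lies in the closure of the nondegenerate periodic
points. In particular, if $\IFS(F)$ is minimal, these points are dense in $M$.
\end{itemize}
When $\cD^r=\Diff^r(M)$, ``nondegenerate'' can be replaced by ``hyperbolic''.
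\end{mainthm}

A tuple $F$ also defines an action of the free group of rank $k$, for which
Theorem~\ref{thmA} gives a closing lemma too.

\begin{maincor}
\label{corC}
Let $k\ge2$ and $F\in(\cD^r)^k$, and let $x$ belong to a minimal set of the free
group action defined by $F$. Then there are tuples arbitrarily close to $F$ for
which $x$ has a nontrivial stabilizer in the free group.
\end{maincor}

\begin{proof}
The minimal set of the group contains a point $y$ of a minimal set of $\IFS(F)$.
Choose an element $v$ of the free group that takes $y$ very close to $x$. By
Theorem~\ref{thmA} there is $G$, as close to $F$ as we wish, for which a nonempty
positive word $w$ fixes $y$. For the action of $G$, the point $v\cdot y$ is still
close to $x$ and is fixed by the nontrivial element $vwv^{-1}$. Conjugate $G$ by
an element of $\cD^r$ close to the identity that sends $v\cdot y$ to $x$.
\end{proof}

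These results do not cover a single generator, nor recurrent points outside the
minimal sets. We leave open whether Theorem~\ref{thmA} extends to every point in
the support of a stationary measure.

Theorem~\ref{thmA} is proved in Section~\ref{s:2} and Theorem~\ref{thmB} in
Section~\ref{s:3}.

\section{Closing in minimal sets: Proof of Theorem~\ref{thmA}}
\label{s:2}

Fix $F$, a minimal set $K$ and a point $x_*\in K$. It suffices to find tuples
arbitrarily close to $F$ with periodic points arbitrarily close to $x_*$, since a
conjugacy close to the identity then moves the periodic point to $x_*$. Arguing
by contradiction, we assume throughout this section that there are neighborhoods
$\cU$ of $F$ and $U$ of $x_*$ such that
\begin{equation}
\label{eq:H}
\text{no tuple in $\cU$ has a periodic point in $U$.}
\end{equation}
If $r=\infty$, we shrink $\cU$ to a neighborhood defined by a finite number of
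derivatives and write $r$ for that number. All our perturbations will be
compositions with $C^\infty$ maps.

Embed $M$ in $(0,1)^D$ and let $d$ be the distance given by the maximum norm.
Choose $L\ge2$ such that all the maps $f_a^{\pm1}$ are $L$-Lipschitz. Choose
$\alpha>0$ such that the open balls $V_i=B(x_*,i\alpha)$ of $M$ satisfy
$V_4\subset U$, and put
$$
R=r+1,\qquad P=2R+1,\qquad \theta=\frac1{10DP^2},\qquad
N=\lceil\theta^{-2}\rceil .
$$

An \emph{edge} is a pair $(x,a)\in M\times\{1,\dots,k\}$, with \emph{vertex} $x$
and \emph{letter} $a$. A \emph{path} of length $q\ge0$ consists of points
$x_0,\dots,x_q$ and edges $(x_j,a_j)$, $0\le j<q$, with $x_{j+1}=f_{a_j}(x_j)$. A
cyclic sequence of edges $(x_j,a_j)$, $j\in\mathbb{Z}/q\mathbb{Z}$, $q\ge1$, is a
\emph{$\rho$-loop} if, writing $x_j^-=f_{a_{j-1}}(x_{j-1})$, for every $j$ either
$x_j^-=x_j$ or
\begin{equation}
\label{eq:jump}
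d(x_j^-,x_j)\le\rho^R\quad\text{and}\quad
d(x_i,x_j)\ge\rho\ \text{ for all $i\ne j$ with $a_i=a_j$.}
\end{equation}
Such loops can be closed by the standard local perturbation. This gives the form
in which we use~\eqref{eq:H}.

\begin{lemma}
\label{lem:loop}
There is $\rho_0>0$ such that no $\rho$-loop with $\rho\le\rho_0$ has a vertex in
$V_3$.
\end{lemma}

\begin{proof}
Cover $M$ by finitely many charts in which the volume or symplectic form, if any,
is standard. In $\mathbb{R}^{\dim M}$ fix smooth vector fields $Y_v$ that depend
linearly on the vector $v$, are supported in the unit ball, and equal $v$ on the
ball of radius $1/2$. They can be taken divergence-free or Hamiltonian, as
required. Given $x,x'$ with $d(x,x')\le\rho^R$, consider in a chart the field
$$
y\longmapsto Y_{x-x'}\Big(\frac{y-x}{c\rho}\Big),
$$
where $c$ is a small constant. Its $C^r$-norm is $O(\rho^{R-r})=O(\rho)$. For
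small $\rho$, its time-one map is a smooth element of $\cD^r$ that is supported
in $B(x,\rho/2)$, sends $x'$ to $x$, and is $O(\rho)$-close to the identity in
the $C^r$-topology.

Take a $\rho$-loop. For each letter $a$, let $\varphi_a$ be the composition of
these maps for the pairs $(x_j,x_j^-)$ with $a_j=a$ and $x_j^-\ne x_j$.
By~\eqref{eq:jump}, their supports are disjoint and miss the vertices of all the
other edges with letter $a$. Hence $\varphi_a$ is $O(\rho)$-close to the
identity, however many factors it has, and $\varphi_{a_j}(x_j^-)=x_j$ for all
$j$. The maps $g_a=f_a\circ\varphi_a$ satisfy $g_{a_j}(x_j^-)=x_{j+1}^-$, so all
the points $x_j^-$ are periodic for $G=(g_1,\dots,g_k)$. If $\rho$ is small and
$x_j\in V_3$, then $G\in\cU$ and $x_j^-\in U$, contrary to~\eqref{eq:H}.
\end{proof}

Next we exclude short returns. Replacing a close return by a shorter and better
isolated one is a familiar step in perturbation arguments; compare~\cite{P1,KH}.

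\begin{lemma}
\label{lem:short}
There are $\varepsilon\in(0,1)$ and $\kappa>0$ such that every path
$x_0,\dots,x_q$ with $q\ge1$ and $x_0\in V_2$ satisfies
$d(x_0,x_q)>\varepsilon^{q^\kappa}$.
\end{lemma}

\begin{proof}
Put $\delta_m=\varepsilon^{(2R)^m}$, where $\varepsilon\le1/2$ is so small that
$\varepsilon^{1/R}\le\rho_0$ and $\sum_{m\ge0}\delta_m^2\le\alpha$. We show by
induction on $m$ that there is no path with
$$
1\le q<2^{m+1},\qquad d(x_0,x_*)<3\alpha-\sum_{i<m}\delta_i^2,\qquad
d(x_0,x_q)\le\delta_m .
$$
Suppose there is one, and let $\rho=\delta_m^{1/R}$. By Lemma~\ref{lem:loop} its
edges do not form a $\rho$-loop, so $d(x_0,x_j)<\rho$ for some $0<j<q$. This is
impossible if $m=0$. If $m\ge1$, then $\rho=\delta_{m-1}^2$. Cut the path at
$x_j$. Each piece starts within $\rho$ of $x_0$ and has its ends at distance at
most $2\rho\le\delta_{m-1}$. One of them has length less than $2^m$, contrary to
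the induction hypothesis. The lemma follows with $\kappa=\log_2(2R)$.
\end{proof}

To measure the size of a set we use the half-open dyadic cubes of side
$\eta_t=2^{-P^t}$, which we call cubes of \emph{generation} $t$. Note that
$\eta_t=\eta_{t-1}^P$. For $Y\subset M$, let $\#_t(Y)$ be the number of cubes of
generation $t$ that meet $Y$, and let
$$
\Phi_t(Y)=\sum_Q\#_t(Y\cap Q)^\theta ,
$$
where $Q$ runs over the cubes of generation $t-1$. Both quantities are monotone
in $Y$, and
$$
\#_{t-1}(Y)\le\Phi_t(Y)\le\#_t(Y)\le\eta_t^{-D}.
$$

The following lemma is purely combinatorial. It is in the spirit of the fact that
directed graphs of large out-degree have short cycles~\cite{CS}, but we need the
cycle to be well separated. In our applications $C(y)$ is the set of points
accessible from $y$, and $X(y)$ is the set of points that would interfere with a
perturbation associated with $y$.

\begin{lemma}
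\label{lem:select}
For every $\Delta\ge1$ there is $n_*(\Delta)$ with the following property. Let
$n\ge n_*(\Delta)$ and let $Y\subset M$ satisfy $\#_t(Y)\le n$ and
$\Phi_t(Y)\ge n^{5\theta}$. Suppose that to each $y\in Y$ are assigned sets
$C(y),X(y)\subset Y$ with $\#_{t-1}(X(y))\le\Delta$. Then at least one of the
following holds:
\begin{enumerate}
\item[(a)] $\Phi_t(C(y))\le n^{-\theta^2}\Phi_t(Y)$ for some $y\in Y$;
\item[(b)] there are points $y_j\in Y$, $j\in\mathbb{Z}/q\mathbb{Z}$, such that
$y_j\notin X(y_l)$ for $j\ne l$, and $C(y_j)$ meets the cube of generation $t$
containing $y_{j+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $J=n^\theta$ and $h_Q=\#_t(Y\cap Q)$. Choose one representative point of $Y$
in each cube of generation $t$ that meets $Y$. Give mass
$h_Q^{\theta-1}/\Phi_t(Y)$ to each representative in $Q$. This defines a
probability $\mu$, and each cube $Q$ of generation $t-1$ has
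$$
\mu(Q)=h_Q^\theta/\Phi_t(Y)\le J^{-4}.
$$
Let $p(y)$ be the mass of the representatives whose cubes meet $C(y)$. For $Q$
meeting $Y$, write $u_Q=\#_t(C(y)\cap Q)/h_Q$. By concavity,
$$
\frac{\Phi_t(C(y))}{\Phi_t(Y)}=\sum_Q\mu(Q)u_Q^\theta
\le\Big(\sum_Q\mu(Q)u_Q\Big)^\theta=p(y)^\theta .
$$
So if (a) fails, then $p(y)>1/J$ for every $y$.

In that case choose $m=\lceil J^{3/2}\rceil$ points $y_1,\dots,y_m$ independently
with law $\mu$. Draw an arrow from $j$ to $l\ne j$ when $C(y_j)$ meets the cube
of generation $t$ containing $y_l$. The probability that $y_j\in X(y_l)$ for some
$j\ne l$ is at most $m^2\Delta J^{-4}$. The probability that some index has no
outgoing arrow is at most $m(1-1/J)^{m-1}$. Both bounds tend to zero as
$n\to\infty$, so for large $n$ there is an outcome in which neither event occurs.
Following the arrows, we find a cycle as in (b).
\end{proof}

We now choose the balls on which the first letter will be forbidden. For a ball
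$B$, we write $\lambda B$ for the concentric ball whose radius is $\lambda$ times
that of $B$.

\begin{lemma}
\label{lem:balls}
There are open balls $B_1,\dots,B_{N+1}$ and finite sets of words
$W_1,\dots,W_{N+1}$ such that:
\begin{enumerate}
\item the balls $2B_i$ are pairwise disjoint and contained in $V_1$, and
$f_a(2B_i)\cap2B_j=\emptyset$ for all $a,i,j$;
\item for every $i$ and $y\in K$ there is a word in $W_i$, possibly empty, whose
path from $y$ ends in $\frac12B_i$ and has no edge in $2B_j\times\{1\}$ with
$j<i$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:H}, no point of $V_1$ is periodic. The set $K\cap V_1$ is infinite:
otherwise $x_*$ would be isolated in $K$, and hence periodic by minimality. So we
can choose distinct centers $z_1,\dots,z_{N+1}\in K\cap V_1$ with
$f_a(z_i)\ne z_j$ for all $a,i,j$. Then (1) holds whenever the radii are small
enough.

Let $y\in K$ and let $B$ be an open set that meets $K$. There is a path from $y$
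to $B$ that uses none of the edges $(z_j,1)$. Indeed, start with any path to $B$.
At its first edge of the form $(z_j,1)$, use $(z_j,2)$ instead and continue along
any path to $B$. Repeat as long as necessary. No $z_j$ can be visited twice,
because it is not periodic, so the process stops.

Choose the radii in the order $i=N+1,N,\dots,1$. Once $B_i$ is fixed, apply the
previous paragraph with $B=\frac12B_i$. By continuity and compactness, finitely
many words suffice for all $y\in K$, and their paths can be chosen so that the
vertices of edges with letter $1$ stay a definite distance from the points $z_j$.
Thus (2) holds for this $i$ provided that $B_1,\dots,B_{i-1}$ are small enough.
\end{proof}

Put $E_0=\emptyset$ and $E_i=(B_1\cup\dots\cup B_i)\times\{1\}$. Call a set $Z$
\emph{invariant off} $E_i$ if $f_a(x)\in Z$ whenever $x\in Z$ and
$(x,a)\notin E_i$. Such sets are not required to be closed. The first half of the
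proof produces one that is very thin at a given scale.

\begin{proposition}
\label{pro:thin}
For every large $s$ there is a nonempty set $Z\subset K$, invariant off $E_N$,
such that $\#_s(Z)\le\eta_s^{-1/2}$.
\end{proposition}

\begin{proof}
Put $\rho=\eta_s$, $\eta=\eta_{s+1}$, $n=\eta^{-D}$ and $\Phi=\Phi_{s+1}$. Let
$\ell$ bound the lengths of the words in all the sets $W_i$. Starting from
$Z_0=K$, we construct nonempty sets $Z_i$ invariant off $E_i$, and we stop as
soon as $\Phi(Z_i)<n^{5\theta}$.

Suppose that $i\le N$ and $\Phi(Z_{i-1})\ge n^{5\theta}$. For $y\in Z_{i-1}$,
choose a word $w(y)\in W_i$ as in Lemma~\ref{lem:balls}. Let $\gamma(y)$ be its
path from $y$, and let $z(y)\in\frac12B_i$ be the endpoint. Neither the edges of
$\gamma(y)$ nor $(z(y),1)$ belong to $E_{i-1}$, so $f_1(z(y))\in Z_{i-1}$.

Let $C(y)$ be the set of endpoints of the paths that start at $f_1(z(y))$ and
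have no edge in $E_i$. It is a nonempty subset of $Z_{i-1}$, invariant off $E_i$.
Let $X(y)$ be the set of $\tilde y\in Z_{i-1}$ such that $z(\tilde y)$ is at
distance less than $\rho$ from some point of $\gamma(y)$, its ends included. This
set is a union of at most $(\ell+1)|W_i|$ sets of diameter at most
$2L^\ell\rho$. Hence $\#_s(X(y))$ is bounded independently of $s$, and
Lemma~\ref{lem:select} applies for large $s$.

We show that alternative (b) cannot occur. Given a cycle $(y_j)$ as in (b),
choose $y_j'\in C(y_{j-1})$ with $d(y_j',y_j)<\eta$. Form a cyclic sequence of
edges by listing, for each $j$ in turn:
\begin{itemize}
\item the path from $y_j'$ along the word $w(y_j)$;
\item the \emph{marked} edge $(z(y_j),1)$;
\item a path from $f_1(z(y_j))$ to $y_{j+1}'$ with no edge in $E_i$.
\end{itemize}
The first of these paths stays within $L^\ell\eta$ of $\gamma(y_j)$. So jumps
occur only at the marked edges, and their size is at most
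$L^\ell\eta\le(\rho/2)^R$ for large $s$.

It remains to check that each marked vertex $z(y_j)$ is isolated. It is at
distance at least $\rho$ from every point of $\gamma(y_l)$ for $l\ne j$, because
$y_j\notin X(y_l)$. This includes the other marked vertices. It is also at
distance at least $\rho$ from the nonfinal points of $\gamma(y_j)$ when $s$ is
large, by Lemma~\ref{lem:short}, since $z(y_j)\in V_1$ and $\gamma(y_j)$ has
length at most $\ell$. Finally, paths of the third kind use the letter $1$ only
outside $B_i$, whereas $z(y_j)\in\frac12B_i$. For large $s$ we have therefore
built a $(\rho/2)$-loop with a vertex in $V_1$, contrary to
Lemma~\ref{lem:loop}.

So (a) holds, and we take $Z_i=C(y)$ with
$\Phi(Z_i)\le n^{-\theta^2}\Phi(Z_{i-1})$. As $\Phi(K)\le n$ and
$N\theta^2\ge1$, the construction stops at some $i\le N$. The set $Z=Z_i$ is
invariant off $E_N$, and
\[
\#_s(Z)\le\Phi(Z)<n^{5\theta}=\eta_s^{-5DP\theta}\le\eta_s^{-1/2}.\qedhere
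\]
\end{proof}

A set as thin as $Z$ breaks into tiny, well separated pieces. In the second half
of the proof we repeat the argument on preimages of one piece. The gaps between
the pieces provide room for the perturbations, and this allows the number of
repetitions to grow with $s$.

\begin{proof}[Proof of Theorem~\ref{thmA}]
Fix an integer $\beta\ge D$ with $2^\beta\ge n_*(3^D)$. For a large integer $s$,
put
$$
\sigma=\eta_s,\qquad H=N(s+1)+2^\beta,\qquad T=2H .
$$
Since $T$ grows linearly in $s$ and $\log(1/\sigma)$ grows exponentially, we can
fix $s$ so large that Proposition~\ref{pro:thin} applies, that $2\sigma^{1/2}$ is
smaller than $\alpha$ and than the radii of all the balls $B_i$, and that
\begin{equation}
\label{eq:s}
L^T\le\sigma^{-1},\qquad 2\sigma^{1/2}\le\varepsilon^{T^\kappa},\qquad
\sigma^2\le\rho_0 .
\end{equation}
Let $Z$ be the set given by the proposition. Its \emph{clusters} are the classes
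of the equivalence relation generated by $d(x,x')<\sigma$. Distinct clusters are
at distance at least $\sigma$. Each cube of generation $s$ meets at most one
cluster, so there are finitely many clusters. Each has diameter at most
$2\sigma^{1/2}$, because a chain with steps smaller than $\sigma$ can be
shortened until it has at most two points in each such cube.

Call a point of $Z$ \emph{restricted} if its cluster meets
$B_1\cup\dots\cup B_N$, and \emph{free} otherwise. Restricted points lie in
$2B_1\cup\dots\cup2B_N$. Let $\cA_0$ be the set of all edges with vertex in $Z$,
except the edges $(x,1)$ with $x$ restricted.

For a set of edges $\cA$, we say that $Z'$ is \emph{$\cA$-invariant} if
$f_a(x)\in Z'$ whenever $x\in Z'$ and $(x,a)\in\cA$. The \emph{$\cA$-orbit} of a
point is the set of endpoints of the paths from that point with all edges in
$\cA$. A set is \emph{$\cA$-reachable} from a point if it meets this orbit. We
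will use the following observation.
\begin{itemize}
\item[$(*)$] If a finite union of sets is $\cA$-reachable from every point of a
nonempty $\cA$-invariant set, then one of the sets is $\cA$-reachable from every
point of some nonempty $\cA$-invariant subset.
\end{itemize}
Indeed, if the first set is not reachable from some point, pass to the
$\cA$-orbit of that point, discard the first set, and continue.

The set $Z$ is $\cA_0$-invariant. By Lemma~\ref{lem:balls} with $i=N+1$, the ball
$V_1$ is $\cA_0$-reachable from each of its points. So $(*)$ gives a cluster
$S_0\subset V_2$ and a nonempty $\cA_0$-invariant set $Z_0\subset Z$ from every
point of which $S_0$ is $\cA_0$-reachable.

For $j=1,\dots,T$ we shall construct a set $S_j\subset Z$, a letter $a_j$ and a
set $Z_j\subset Z_{j-1}$. We write $\cA_j$ for the set obtained from $\cA_0$ by
removing the edges $(x,a)$ with $x\in S_i$, $a\ne a_i$, $1\le i\le j$. The
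construction will keep the following properties.
\begin{enumerate}
\item[(P1)] The sets $S_0,\dots,S_j$ are pairwise disjoint. For $1\le i\le j$ we
have $S_i\times\{a_i\}\subset\cA_0$ and $f_{a_i}(S_i)\subset S_{i-1}$, and the
points of $S_i$ are all free or all restricted.
\item[(P2)] If $x,x'\in Z$, $d(x,x')<\sigma L^{-j}$ and $x\in S_i$ with $i\le j$,
then $x'\in S_i$.
\item[(P3)] The set $Z_j$ is nonempty and $\cA_j$-invariant, and $S_j$ is
$\cA_j$-reachable from each of its points.
\end{enumerate}
These hold for $j=0$. Put
$$
u_j=f_{a_1}\circ\dots\circ f_{a_j},\qquad Y_j=u_j(Z_j\cap S_j)\subset S_0,
$$
where $u_0$ is the identity. By (P3), \emph{the set $Y_j$ is never empty}. We
will reach a contradiction by making it shrink.

\begin{claim}
\label{clm1}
Suppose that the construction has reached $j-1<T$. Then there are $S_j$, $a_j$
and an $\cA_{j-1}$-invariant set $Z'\subset Z_{j-1}$ such that
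\textup{(P1)--(P3)} hold with $Z_j=Z'$. Moreover, $Y'=u_j(Z'\cap S_j)$ is
contained in $Y_{j-1}$.
\end{claim}

\begin{claim}
\label{clm2}
In the setting of Claim~\ref{clm1}, suppose that the points of $S_j$ are free,
and let $t>s$. Each of the following can be achieved, separately, by a choice of
$Z_j\subset Z'$ satisfying \textup{(P3)}:
\begin{enumerate}
\item[(i)] $\#_t(Y_j)<\#_t(Y')$;
\item[(ii)] $\Phi_t(Y_j)\le n^{-\theta^2}\Phi_t(Y')$, provided that
$n\ge2^\beta$, $\#_t(Y')\le n$ and $\Phi_t(Y')\ge n^{5\theta}$.
\end{enumerate}
\end{claim}

We first finish the proof assuming the claims. Call step $j$ free if the points
of $S_j$ are free. By Lemma~\ref{lem:balls}(1), no generator sends a restricted
point to a restricted point. So one of any two consecutive steps is free, and at
least $H$ of the $T$ steps are free. Whenever we do not invoke Claim~\ref{clm2},
we take $Z_j=Z'$. In all cases $Y_j\subset Y_{j-1}$.

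For $t\ge s+1$, put
$$
n_t=2^{\beta P^{2(t-s-1)}}.
$$
Then $n_{s+1}=2^\beta$, and $n_t^{5\theta}\le n_{t-1}$ for $t\ge s+2$. Also
$\#_{2s+2}(Y_0)\le\eta_{2s+2}^{-D}\le n_{2s+2}$.

Suppose that at some moment $\#_t(Y_j)\le n_t$, where $t\ge s+2$. At each of the
next $N$ free steps, apply (ii) with $n=n_t$ whenever
$\Phi_t(Y')\ge n_t^{5\theta}$. Since $N\theta^2\ge1$, the resulting set $Y$
satisfies
$$
\#_{t-1}(Y)\le\Phi_t(Y)<n_t^{5\theta}\le n_{t-1}.
$$
We do this for $t=2s+2,2s+1,\dots,s+2$. After $N(s+1)$ free steps, the current
set meets at most $2^\beta$ cubes of generation $s+1$. Applying (i) with $t=s+1$
at the next $2^\beta$ free steps, we obtain an empty $Y_j$. This contradiction
shows that~\eqref{eq:H} is false.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm1}]
For each letter $a$, split the set
$$
\{x\in Z:\ (x,a)\in\cA_{j-1},\ f_a(x)\in S_{j-1}\}
$$
into its free and its restricted points. The union of these $2k$ sets is
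$\cA_{j-1}$-reachable from every point of $Z_{j-1}$. Indeed, every point of $Z$
is the vertex of some edge of $\cA_{j-1}$: use the letter $a_i$ on $S_i$ for
$i\ge1$, and the letter $2$ elsewhere. So (P3) gives a path of positive length to
$S_{j-1}$, and its penultimate point lies in the union. By $(*)$, one of the $2k$
sets is $\cA_{j-1}$-reachable from every point of a nonempty
$\cA_{j-1}$-invariant set $Z'\subset Z_{j-1}$. Let $S_j$ be this set and $a_j$
its letter.

To prove (P1), only disjointness has to be checked. Suppose that
$x\in S_j\cap S_i$ with $1\le i<j$. The only edge of $\cA_{j-1}$ at $x$ has
letter $a_i$, so $a_j=a_i$. Then $f_{a_j}(x)\in S_{j-1}\cap S_{i-1}$, which is
impossible. If $x\in S_j\cap S_0$, then $x$ and $u_j(x)$ both lie in
$S_0\subset V_2$. They are the ends of a path of length $j\le T$, and their
distance is at most $2\sigma^{1/2}$. This contradicts Lemma~\ref{lem:short}
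and~\eqref{eq:s}.

For (P2), let $x\in S_j$ and $x'\in Z$ with $d(x,x')<\sigma L^{-j}$. The two
points lie in the same cluster and, by induction, in the same sets among
$S_0,\dots,S_{j-1}$. Hence $(x',a_j)\in\cA_{j-1}$. Their images under $f_{a_j}$
lie in $Z$ and are at distance less than $\sigma L^{-(j-1)}$. So
$f_{a_j}(x')\in S_{j-1}$, and therefore $x'\in S_j$.

For (P3), note that $\cA_j\subset\cA_{j-1}$, and that a path in $\cA_{j-1}$
stopped at its first visit to $S_j$ has all its edges in $\cA_j$. Finally,
$f_{a_j}(Z'\cap S_j)\subset Z_{j-1}\cap S_{j-1}$, which gives
$Y'\subset Y_{j-1}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm2}]
Fix a letter $c\ne a_j$. The set $S_j$ consists of free points and is disjoint
from the earlier $S_i$. Hence the edges $S_j\times\{c\}$ belong to $\cA_{j-1}$,
although not to $\cA_j$.

Let $v=u_j(y)\in Y'$, where $y\in Z'\cap S_j$. Then $f_c(y)\in Z'$. From this
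point follow a path in $\cA_j$ to $S_j$, and then the letters $a_j,\dots,a_1$.
This is a path in $\cA_j$ ending at some point $y^*\in S_0$. Let $Z(v)$ be the
$\cA_j$-orbit of $y^*$, and put
$$
C(v)=u_j(Z(v)\cap S_j)\subset Y'.
$$
The set $Z(v)\subset Z'$ satisfies (P3). So we may choose $Z_j=Z(v)$ for any
$v\in Y'$, and then $Y_j=C(v)$.

Put $\rho=\eta_{t-1}\le\sigma$. We show that there is no cycle $v_l\in Y'$,
$l\in\mathbb{Z}/q\mathbb{Z}$, $q\ge1$, whose points are at mutual distances at
least $\rho$ and such that $C(v_l)$ meets the cube of generation $t$ containing
$v_{l+1}$.

Suppose there is one, and write $v_l=u_j(y_l)$. Choose
$y_{l+1}'\in Z(v_l)\cap S_j$ with $d(u_j(y_{l+1}'),v_{l+1})<\eta_t$. For each $l$
in turn, list the marked edge $(y_l,c)$ and then a path in $\cA_j$ from
$f_c(y_l)$ through $y_l^*$ to $y_{l+1}'$. Jumps occur only at the marked edges.
The maps $u_j^{\pm1}$ are $L^j$-Lipschitz, and $L^j\le1/\rho$ by~\eqref{eq:s}.
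Thus
$$
d(y_l',y_l)\le\rho^{-1}\eta_t=(\rho^2)^R,\qquad
d(y_l,y_{l'})\ge\rho^2\quad\text{for }l\ne l'.
$$
Every unmarked edge with letter $c$ belongs to $\cA_j$, so its vertex lies in
$Z\setminus S_j$. By (P2), this vertex is at distance at least
$\sigma L^{-j}\ge\rho^2$ from all the $y_l$. We have built a $\rho^2$-loop with
the vertices $y_l^*\in V_2$, contrary to Lemma~\ref{lem:loop}.

The case $q=1$ shows that $C(v)$ misses the cube of generation $t$ containing
$v$, and this proves (i). For (ii), apply Lemma~\ref{lem:select} to $Y'$ with
$X(v)=\{v'\in Y':d(v,v')<\rho\}$ and $\Delta=3^D$. Alternative (b) has just been
excluded, and alternative (a) is the desired inequality.
\end{proof}

\section{Generic density of periodic points: Proof of Theorem~\ref{thmB}}
\label{s:3}

We call a periodic point \emph{good} if it is hyperbolic, in the case
$\cD^r=\Diff^r(M)$, or nondegenerate, in the other two cases. By the implicit
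function theorem, good periodic points persist under small perturbations of the
generators.

\begin{lemma}
\label{lem:good}
If $p$ is periodic for $F\in(\cD^r)^k$, then it is a good periodic point for
tuples arbitrarily close to $F$.
\end{lemma}

\begin{proof}
Let $w$ be a shortest nonempty word with $f_w(p)=p$. The intermediate points of
its path from $p$ are different from $p$, so there is a small ball around $p$
that contains none of them. Let $\mathbf G$ be the general linear, special linear
or symplectic group of $T_pM$, according to the choice of $\cD^r$. Every
$E\in\mathbf G$ near the identity is the derivative at $p$ of a smooth
$\psi_E\in\cD^r$ that fixes $p$, is supported in that ball, and tends to the
identity as $E$ does. One can take the time-one map of a cutoff of the linear
field $\log E$, chosen divergence-free or Hamiltonian when necessary.

Replacing $f_{w_1}$ by $f_{w_1}\circ\psi_E$ keeps the path and changes
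$\Lambda=Df_w(p)$ into $\Lambda E$. In the general linear case, take $E=(1+t)I$
with $t>0$ small. In the other cases, $\mathbf G$ is connected, contains
$\Lambda$, and contains a map without the eigenvalue $1$. So
$E\mapsto\det(\Lambda E-I)$ is a real-analytic function on $\mathbf G$ that is
not identically zero, and it is nonzero at points arbitrarily close to $I$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
We use the Baire argument of~\cite{P2}. For an open set $U\subset M$, let $\cO_U$
be the set of tuples with a good periodic point in $U$. It is open. By
Theorem~\ref{thmA} and Lemma~\ref{lem:good}, its closure contains every tuple
that has a minimal set meeting $U$. Since every IFS has a minimal set, $\cO_M$ is
open and dense. This is the first assertion.

Let $U$ run over a countable base of $M$. The boundary of each $\cO_U$ is closed
and nowhere dense, so the tuples that lie in none of these boundaries form a
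residual set. Take $F$ in this set, and suppose that a minimal set of $\IFS(F)$
meets $U$. Then $F$ lies in the closure of $\cO_U$ but not in its boundary, so
$F\in\cO_U$. Hence every point of every minimal set of $\IFS(F)$ lies in the
closure of the good periodic points.
\end{proof}

\end{document}
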